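# A short proof of the zero mass, zero bending limit for two-dimensional hydroelastic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ambrose proved, under a solvability assumption, that periodic hydroelastic waves converge to the vortex sheet with surface tension as the mass and bending modulus of the sheet vanish. We give a short, self-contained proof. The system reduces to one scalar second-order equation, and one linear energy inequality gives existence, uniform bounds, uniqueness and convergence. The solvability assumption is not needed.

## 1. The problem and the result

For a $2\pi$-periodic function $f(\alpha)$, let $\langle f\rangle$ be its mean, $\mathbb Pf=f-\langle f\rangle$, and $\|f\|_r$ its $H^r$ norm. We identify plane vectors with complex numbers.

The interface is a curve $z=x+iy$, with $z-\alpha$ periodic and $z_\alpha=\ell(t)e^{i\theta}$. Put $\mathbf t=e^{i\theta}$, $\mathbf n=i\mathbf t$ and $\kappa=\theta_\alpha/\ell$. The lower and upper fluids occupy $\Omega_1,\Omega_2$ and have densities $\rho_1,\rho_2\ge0$. We choose units with $\rho_1+\rho_2=1$ and put $A=\rho_1-\rho_2$. The sheet strength $\gamma$ defines the Birkhoff–Rott velocity $W$ by
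$$\overline W(\alpha)=\frac1{4\pi i}\,\mathrm{PV}\!\int_0^{2\pi}\gamma(\beta)\cot\frac{z(\alpha)-z(\beta)}2\,d\beta .$$
With $V_W=V-W\cdot\mathbf t$, the equations of [10, §2], before they are expanded there, are
$$z_t=U\mathbf n+V\mathbf t,\qquad U=W\cdot\mathbf n,\qquad V_\alpha=\mathbb P(\theta_\alpha U),\qquad \langle V_W\rangle=0,\tag{1}$$
$$\gamma_t=-2P_\alpha+\frac{(V_W\gamma)_\alpha}{\ell}-2A\Big(\ell\, W_t\cdot\mathbf t+\frac{(\gamma^2)_\alpha}{8\ell^2}-V_WW_\alpha\cdot\mathbf t+gy_\alpha\Big),\tag{2}$$
$$P=-\tau\kappa+\frac\sigma2\Big(\frac{\kappa_{\alpha\alpha}}{\ell^2}+\frac{\kappa^3}2\Big)+\frac{\rho_0}\ell\big(z_{tt}\cdot\mathbf n+g\cos\theta\big).\tag{3}$$
The pressure jump (3) comes from the model of Plotnikov and Toland [12]. Gravity $g$ and surface tension $\tau>0$ are fixed. The bending and mass parameters $p=(\sigma,\rho_0)$ range over an arbitrary rectangle $[0,\sigma^*]\times[0,\rho^*]$. The case $p=0$ is the vortex sheet with surface tension.

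We use the length and chord-arc condition
$$\ell\le N,\qquad |z(\alpha)-z(\beta)|\ge |\alpha-\beta|/N\quad(\alpha,\beta\in\mathbb R).\tag{4}$$
A *solution* is a pair $(\theta,\gamma)\in C^1([0,T];H^3\times H^3)$ satisfying (1)–(3), and (4) for some $N$. As in [10], we use the norm
$$\|(\theta,\gamma)\|_{s,p}^2=\|\theta\|_{s-1}^2+\sigma\|\theta\|_s^2+\|\gamma\|_{s-3/2}^2+\rho_0\|\gamma\|_{s-1}^2 .$$
Here and below, a term with zero weight is omitted.

**Theorem.** *Let $s\ge9$ be an integer. Suppose that $\|\theta_0\|_s+\|\gamma_0\|_{s-1}\le N_0$ and that $\theta_0$ is the angle of a periodic interface satisfying (4) with $N=N_0$. There are $T,C>0$, depending only on $s,N_0,\sigma^*,\rho^*$ and the fixed physical constants, such that the following hold.*

*(a) For each $p$ there is a unique solution $(\theta^p,\gamma^p)$ on $[0,T]$ with these data that is bounded in $\|\cdot\|_{s,p}$. It is continuous in this norm, has norm at most $C$, and satisfies (4) with $N=C$. Moreover,*
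$$\sup_p\|(\theta^p,\gamma^p)(t)-(\theta_0,\gamma_0)\|_{s,p}\to0\quad\text{as }t\to0 .$$

*(b) For all $p,\tilde p$,*
$$\sup_{[0,T]}\big(\|\theta^p-\theta^{\tilde p}\|_4+\|\gamma^p-\gamma^{\tilde p}\|_{7/2}\big)\le C|p-\tilde p| .$$

*(c) For every $s'<s$, $(\theta^p,\gamma^p)\to(\theta^0,\gamma^0)$ in $C([0,T];H^{s'-1}\times H^{s'-3/2})$ as $p\to0$. For $5\le s'<s$ the error is at most $C|p|^{(s-s')/(s-5)}$.*

### Previous results

For fixed parameters, well-posedness is due to Ambrose [2] when $p=0$, to Ambrose and Siegel [3] when $\rho_0=0<\sigma$, and to Liu and Ambrose [9] with mass, provided an integral equation for $\gamma_t$ is solvable. Wan and Yang [14] treat a one-fluid model at low regularity.

The limit was established by Liu and Ambrose [10], whose proof is the only one I know. Parts (a), (b), (c) give their Theorems 4.1, 5.1, 5.3. In particular, their logarithmic bound is equivalent to a constant bound on a short interval, and the last assertion of (a) keeps the solutions in their open set $\mathcal O$ for a uniform time.

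They take $s$ sufficiently large and $\sigma>0$, and they assume that the integral equation is uniformly solvable (Assumption 3.9). They verify this assumption when $\rho_0=0$, using [4], and when both $\rho_0$ and $|A|$ are small.

### What is new

The proof in [10] expands (2) into many remainders, bounds them, and then bounds their differences. It uses an eight-term energy for solutions and a second eight-term energy for differences. Existence and the kernel estimates are taken from earlier papers.

Here three observations replace that work.

1. The normal acceleration solves an equation with a positive added-mass operator. This gives solvability for all densities and masses.
2. Time derivatives of the complex velocity are holomorphic, so the expansions of $W_t$ and $W_{\alpha t}$ are unnecessary.
3. In the second-order equation for $\mathbb P\theta$, every term that loses derivatives is symmetric or skew-symmetric to leading order. It suffices to multiply by the time derivative.

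The proof also covers $\sigma=0<\rho_0$. It quotes no well-posedness theorem. We use only textbook facts: Sobolev product, composition, interpolation and compactness theorems, the Fredholm alternative, and the Plemelj formulas [11].

Several ingredients have well-known sources. The arclength variables come from [8, 2], the use of divided differences from [5], and the use of holomorphy to produce commutators from Wu [15]. Second-order formulations appear in [15, 13, 7]. Positivity of added mass is classical in fluid–structure interaction; see [6], and [1] for a related free-surface problem.

## 2. Cauchy integrals and added mass

Write $\partial=\partial_\alpha$, and let $(\cdot,\cdot)$ be the $L^2$ pairing. Let $H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and let $\Lambda=H\partial$. The operators $\partial^{-1}$ and $\Lambda^{-1}$ annihilate constants. Put $\epsilon_1=1$, $\epsilon_2=-1$.

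We will use the commutator estimate
$$\|[H,\phi]f\|_r\le C\|\phi\|_{r+d}\|f\|_{1-d}\qquad(r,d\ge0).\tag{5}$$
Indeed, the Fourier coefficients of $[H,\phi]f$ are $-i\sum_\eta(\operatorname{sgn}\xi-\operatorname{sgn}\eta)\hat\phi(\xi-\eta)\hat f(\eta)$. Every nonzero term has $|\xi|,|\eta|\le|\xi-\eta|$, so Young's inequality gives (5).

### States and notation for estimates

The function $w=\mathbb P\theta$ determines the curve up to translation, because $\langle z_\alpha\rangle=1$ gives
$$z_\alpha=e^{iw}/\langle e^{iw}\rangle .$$
There is no closure constraint on $w$, and $\ell\ge1$. A *state* is a pair $u=(w,\dot w)$ of real functions of mean zero. For integers $m$, put
$$|u|_m=\|w\|_m+\sqrt\sigma\|w\|_{m+1}+\|\dot w\|_{m-3/2}+\sqrt{\rho_0}\|\dot w\|_{m-1}.$$
Let $\mathcal W_m(N)$ be the set of $w$ satisfying (4) and $\|w\|_m\le N$. Let $\mathcal B_m(N)$ be the set of states satisfying (4) and $|u|_m\le N$.

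For a Banach space $E$, the symbol $O(E)$ denotes a function of the state that is **bounded and Lipschitz** from $(\mathcal B_m(N),|\cdot|_m)$ to $E$, for each $N$, uniformly in $p$. For example, $z_\alpha^{\pm1}=O(H^m)$ and $\sqrt\sigma\,w=O(H^{m+1})$. Similarly, an operator depending on $w$ is *$m$-smoothing* if it is bounded and Lipschitz from each $\mathcal W_m(N)$ to the space of bounded operators $H^1\to H^m$, uniformly in $p$.

Bounded multilinear operations preserve the property of being bounded and Lipschitz. So do exponentiation in a Banach algebra, and inversion when the inverses are uniformly bounded. Thus differences will need no separate estimates. These operations are also smooth, which justifies the time differentiations below.

Define $K$ by
$$(H+K)f=\frac{z_\alpha}{2\pi}\,\mathrm{PV}\!\int_0^{2\pi}f(\beta)\cot\frac{z(\alpha)-z(\beta)}2\,d\beta .$$

**Lemma 1.** *$K$ is $m$-smoothing for every $m\ge2$.*

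*Proof.* Normalize $z(0)=0$ and set
$$G(\alpha,\beta)=\frac{e^{iz(\alpha)}-e^{iz(\beta)}}{e^{i\alpha}-e^{i\beta}}.$$
The quotient $(e^{in\alpha}-e^{in\beta})/(e^{i\alpha}-e^{i\beta})$ is a sum of $|n|$ terms $\pm e^{i(\xi\alpha+\eta\beta)}$, with $\xi+\eta=n-1$ and $|\xi|,|\eta|\le|n|$. By Parseval, the linear map $e^{iz}\mapsto G$ is bounded from $H^{m+1}(\mathbb T)$ to the algebra $H^m(\mathbb T^2)$. By (4), $|G|$ is bounded below. Hence $\nabla G/G$ is a bounded Lipschitz function of $w$ with values in $H^{m-1}(\mathbb T^2)$.

Logarithmic differentiation gives
$$z_\beta\cot\frac{z(\alpha)-z(\beta)}2=\cot\frac{\alpha-\beta}2-2\frac{G_\beta}G+i(z_\beta-1).$$
With $\varphi=f/z_\alpha$, it follows that
$$Kf=-[H,z_\alpha]\varphi+iz_\alpha\langle f-\varphi\rangle-\frac{z_\alpha}\pi\int_0^{2\pi}\frac{G_\beta}G\,\varphi(\beta)\,d\beta .$$
The first term is covered by (5). After integration by parts, the $\alpha$-derivative of the integral is $-\int(G_\alpha/G)\varphi_\beta\,d\beta$. This is controlled in $H^{m-1}$ by Cauchy–Schwarz. ∎

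**Lemma 2.** *Let $m\ge3$. Suppose $S$ is both $(m-1)$-smoothing and $m$-smoothing, and is norm continuous in $p$ as an operator on $H^1$. If $I+S$ is always injective on $H^1$, then it is invertible and $(I+S)^{-1}-I$ is $m$-smoothing.*

*Proof.* Since $S$ is compact on $H^1$, the inverse exists. It is continuous in $(w,p)$ when $\mathcal W_m(N)$ has the $H^{m-1}$ topology. That set is compact, so the inverse is uniformly bounded. Now use $(I+S)^{-1}-I=-S(I+S)^{-1}$. ∎

### Holomorphic boundary values

For $f\in H^1$, the Cauchy integral
$$\mathcal Cf(\zeta)=\frac1{4\pi i}\int_0^{2\pi}f(\beta)\cot\frac{\zeta-z(\beta)}2\,d\beta$$
is holomorphic in $\Omega_j$ and continuous up to the boundary. It tends to $\epsilon_j\langle f\rangle/2$ at infinity. By the Plemelj formulas, its trace from $\Omega_j$ satisfies
$$2z_\alpha\,\mathcal Cf=\epsilon_jf-i(H+K)f.\tag{6}$$
Taking means and using Cauchy's theorem gives $\langle Kf\rangle=0$.

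Let $\mathcal H_j$ consist of the functions $f=z_\alpha F(z)\in H^1$, where $F$ is periodic, holomorphic in $\Omega_j$, continuous up to the boundary, and zero at infinity. Such an $f$ has mean zero, and
$$(H+K)f=i\epsilon_jf,\qquad -\epsilon_j(\operatorname{Im}f,\partial^{-1}\operatorname{Re}f)=\iint_{\Omega_j/2\pi\mathbb Z}|F|^2 .\tag{7}$$
The first identity follows from (6), since $\mathcal Cf$ vanishes in the opposite domain. The second is Green's identity for the periodic harmonic function $\operatorname{Re}\int F\,d\zeta$. In particular, $\operatorname{Im}f$ determines $f\in\mathcal H_j$.

On real functions write $K=K_1+iK_2$, with $K_1,K_2$ real. Then
$$(I-HK_1)\gamma=\langle\gamma\rangle-H(H+K_1)\gamma .$$
If this vanishes, the two functions $\epsilon_j\gamma-i(H+K)\gamma$ are real and belong to $\mathcal H_j$. Both are therefore zero, so $\gamma=0$. By Lemma 2, $\mathcal G=(I-HK_1)^{-1}$ exists and $\mathcal G-I$ is $m$-smoothing for $m\ge3$.

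Define
$$\mathcal T_j=-(\epsilon_j+K_2)\mathcal GH=-\epsilon_jH+S_j .$$
The operator $S_j$ is $m$-smoothing for $m\ge3$. Taking $f=-\mathcal GHa$ in (6) shows that $\mathcal T_ja-i\mathbb Pa\in\mathcal H_j$ for real $a\in H^1$. Thus (7) gives
$$\operatorname{Re}f+\mathcal T_j\operatorname{Im}f=0\quad(f\in\mathcal H_j),\qquad \epsilon_j(a,\partial^{-1}\mathcal T_ja)>0\quad(\mathbb Pa\ne0).\tag{8}$$

Finally, put
$$\mathcal T=\rho_1\mathcal T_1-\rho_2\mathcal T_2=-H+S,\qquad \mu=\rho_0/\ell^2,\qquad M=\mu+\Lambda^{-1},\qquad J=(1+\mu\Lambda)^{-1}.$$
Then $\mu\partial+\mathcal T=M\partial+S$. The symbol of $J$ shows that it is a contraction on each $H^r$ and is Lipschitz in $\ell\ge1$, uniformly in $\rho_0$. It is also norm continuous in $\rho_0\ge0$ as an operator $H^2\to H^1$.

**Lemma 3 (solvability).** *Let $m\ge4$. For $\Psi\in H^1$ of mean zero, the equation $(\mu\partial+\mathcal T)a=\Psi$ has exactly one solution $a\in H^1$ with prescribed mean. It is*
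$$a=(I+S')\big(\langle a\rangle+HJ\Psi\big),\tag{9}$$
*where $S'$ is $m$-smoothing.*

*Proof.* We have $(I+HJS)a=\langle a\rangle+HJ(\mu\partial+\mathcal T)a$. If this vanishes, then $\langle a\rangle=0$ and $\mu(a,a)+(a,\partial^{-1}\mathcal Ta)=0$. By (8), $a=0$. Apply Lemma 2 to $HJS$. ∎

## 3. Reduction to one scalar equation

In this section $m\ge4$ is arbitrary.

### Kinematics

The function $2iz_\alpha\overline W=(H+K)\gamma$ has mean zero, so (1) implies $\langle U\rangle=\langle V\rangle=0$. The equation for $V_\alpha$ just says that $|z_\alpha|$ remains independent of $\alpha$. For our curves, (1) is therefore equivalent to
$$\langle z_t/z_\alpha\rangle=0,\qquad (H+K_1)\gamma=2\ell^2\operatorname{Im}(z_t/z_\alpha).\tag{10}$$
Put $\dot w=w_t$, $\Gamma=\langle\gamma\rangle$ and $\omega=z_{\alpha t}/z_\alpha=\ell_t/\ell+i\theta_t$. Differentiating the formula for $z_\alpha$ and solving (10) gives
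$$\begin{gathered}\omega=i\big(\dot w-\langle\dot wz_\alpha\rangle\big),\qquad z_t=\partial^{-1}(\omega z_\alpha)-\big\langle\bar z_\alpha\,\partial^{-1}(\omega z_\alpha)\big\rangle,\\ \gamma=\mathcal G\big(\Gamma-2\ell^2H\operatorname{Im}(z_t/z_\alpha)\big).\end{gathered}\tag{11}$$
Thus, for given $\Gamma$, solutions of (1) correspond to arbitrary paths $w(t)$ satisfying (4). Regarded as functions of the state, these quantities satisfy
$$\omega=O(H^{m-3/2}),\qquad z_t,\gamma=O(H^{m-1/2}),\qquad\sqrt{\rho_0}\,\gamma=O(H^m),\tag{12}$$
uniformly for bounded $\Gamma$. The inverse change of variables is $w=\mathbb P\theta$, $\dot w=\mathbb P(U_\alpha+V\theta_\alpha)/\ell$. By Lemma 1, (4) and a bound on $\|(\theta,\gamma)\|_{s,p}$ give a bound on $|u|_{s-1}$.

### Dynamics

The fluid velocities at the interface are $v_j=W+\epsilon_j\nu\mathbf t$, where $\nu=\gamma/(2\ell)$. They satisfy
$$v_j=D_jz,\qquad D_j=\partial_t+c_j\partial,\qquad c_j=(\epsilon_j\nu-V_W)/\ell .$$
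By (12) and Lemma 1, $v_j,c_j=O(H^{m-1/2})$. Using $W_\alpha\cdot\mathbf t=\ell_t-(V_W)_\alpha$, we find
$$z_\alpha\cdot D_jv_j=\ell\,W_t\cdot\mathbf t+\nu\nu_\alpha-V_WW_\alpha\cdot\mathbf t+\epsilon_j\big((\ell\nu)_t-(V_W\nu)_\alpha\big).$$
Hence (2) is exactly the jump of the tangential Euler equations:
$$\sum_j\epsilon_j\rho_j\,z_\alpha\cdot D_jv_j+Agy_\alpha+P_\alpha=0.\tag{13}$$

By (6), $\bar v_j$ is the trace of $F=\mathcal C\gamma$. Integration by parts shows that $F_\zeta$ and $F_t$ are the Cauchy integrals of $(\gamma/z_\alpha)_\alpha$ and $\gamma_t-(\gamma z_t/z_\alpha)_\alpha$. They are therefore continuous up to the interface, and the chain rule gives
$$\partial\bar v_j=z_\alpha F_\zeta\in\mathcal H_j,\qquad z_\alpha D_j\bar v_j=z_\alpha F_t+v_j\partial\bar v_j .\tag{14}$$
In particular $\langle z_\alpha\cdot D_jv_j\rangle=\epsilon_j\Gamma_t/2$, so the mean of (13) says that $\Gamma$ is constant. We fix $\Gamma=\langle\gamma_0\rangle$ from now on. Then $z_\alpha F_t\in\mathcal H_j$.

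Write $z_{tt}=(b+ia)z_\alpha$, with $a,b$ real. Since
$$D_jv_j=z_{tt}+2c_jz_{\alpha t}+c_j^2z_{\alpha\alpha}+(D_jc_j)z_\alpha,$$
applying (8) to $z_\alpha F_t$ gives
$$z_\alpha\cdot D_jv_j=\ell^2\mathcal T_j(a+2c_j\theta_t+c_j^2w_\alpha)+q_j,\qquad q_j=(\operatorname{Re}+\mathcal T_j\operatorname{Im})(v_j\partial\bar v_j).$$
Put $\tau_\ell=\tau/\ell^3$ and $\sigma_\ell=\sigma/(2\ell^5)$. After division by $\ell^2$, equation (13) becomes
$$(\mu\partial+\mathcal T)a=\Psi,\tag{15}$$
where
$$\begin{aligned}\Psi={}&\tau_\ell w_{\alpha\alpha}-\sigma_\ell\big(\partial^4w+\tfrac32w_\alpha^2w_{\alpha\alpha}\big)-g\big(A\ell^{-2}y_\alpha+\rho_0\ell^{-3}\partial\cos\theta\big)\\&-\sum_j\epsilon_j\rho_j\big(\mathcal T_j(2c_j\theta_t+c_j^2w_\alpha)+\ell^{-2}q_j\big).\end{aligned}$$
The function $\Psi$ has mean zero and is determined by the state.

It remains to recover $w_{tt}$ from $a$. Let $Z=b+ia$. Differentiating $\langle z_t/z_\alpha\rangle=0$ and $z_{\alpha t}=\omega z_\alpha$ gives
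$$\langle Z\rangle=\langle\omega z_t/z_\alpha\rangle,\qquad\mathbb P(Z_\alpha+iw_\alpha Z)=iw_{tt}+\mathbb P(\omega^2).\tag{16}$$
The real and imaginary parts of the second equation are
$$b_\alpha=\mathbb P(w_\alpha a-\theta_t^2),\qquad w_{tt}=a_\alpha+\mathbb P(w_\alpha b)-2(\ell_t/\ell)\dot w.\tag{17}$$
For any state, define the means of $a,b$ by (16), then $a$ by (15), and then $b$ by (17). Call the last right-hand side in (17) $\Phi(u)$. **The system (1)–(3) is equivalent to**
$$w_{tt}=\Phi(w,w_t),\tag{18}$$
with $z_t$ and $\gamma$ given by (11).

We have just shown one implication. For the converse, let $Y$ be the difference between $z_{tt}/z_\alpha$ and the function $b+ia$ defined from the state. By (16) and (18), $\langle Y\rangle=0$ and $(z_\alpha Y)_\alpha=cz_\alpha$ for a constant $c$. Taking means gives $c=0$, so $Y$ is a constant multiple of $1/z_\alpha$. Since $\langle1/z_\alpha\rangle=\ell^{-2}\ne0$, we get $Y=0$. Thus the actual acceleration satisfies (15).

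### The structure of the equation

Let $Y^m=H^{m-1/2}+\sqrt{\rho_0}\,H^{m-1}$, with norm
$$\|r\|_{Y^m}=\inf\big\{\|r_1\|_{m-1/2}+\|r_2\|_{m-1}:\ r=r_1+\sqrt{\rho_0}\,r_2\big\}.$$
The inclusion $Y^m\subset H^{m-1}$ and the map $M:H^{m-1}\to Y^m$ are bounded uniformly in $p$. Define
$$B_1=2\sum_j\rho_jc_j,\qquad B_2=\sum_j\rho_jc_j^2,\qquad B_3=\tfrac54\ell^{-5}\sqrt\sigma\,w_\alpha^2 .$$
All three are $O(H^{m-1/2})$. For $B_3$ this follows from $w_\alpha\cdot\sqrt\sigma w_{\alpha\alpha}=O(H^{m-1})$. Put
$$Qf=-H(B_2f_\alpha)+\sqrt\sigma B_3f_{\alpha\alpha}.$$

**Proposition 4.** *We have $a=O(H^{m-3})$, $\Phi=O(H^{m-4})$, and*
$$R(u):=M\Phi-H(B_1\dot w)-\tau_\ell w_{\alpha\alpha}+\sigma_\ell\partial^4w+Qw=O(Y^m).$$

*Proof.* Let $f=\partial\bar v_j\in\mathcal H_j$. By (7) and (5),
$$(H-i\epsilon_j)(v_jf)=[H,v_j]f-v_jKf=O(H^{m-1/2}).$$
Therefore
$$q_j=\operatorname{Re}\big(i\epsilon_j(H-i\epsilon_j)(v_jf)\big)+S_j\operatorname{Im}(v_jf)=O(H^{m-1/2}).$$
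Since $\theta_t-\dot w=O(\mathbb R)$ and $\mathcal T_j=-\epsilon_jH+S_j$, we obtain
$$\Psi=\tau_\ell w_{\alpha\alpha}-\sigma_\ell\big(\partial^4w+\tfrac32w_\alpha^2w_{\alpha\alpha}\big)+H(B_1\dot w+B_2w_\alpha)+O(Y^m).\tag{19}$$
In particular, $\Psi=-\sigma_\ell\partial^4w+O(H^{m-2})=O(H^{m-3})$.

Set $h=-\sigma_\ell Jw_{\alpha\alpha}$. Both $h$ and $w_{\alpha\alpha}h$ are $O(H^{m-1})$; for the product, give each factor one $\sqrt\sigma$. By (9),
$$a=\Lambda h_\alpha+O(H^{m-2})=O(H^{m-3}).$$
The first equation of (17) now gives $\partial(b-w_\alpha\Lambda h)=O(H^{m-2})$. Hence
$$\mathbb P(w_\alpha b)=w_\alpha^2\Lambda h+O(H^{m-1}),$$
and $\Phi=O(H^{m-4})$. Next, by (5),
$$\Lambda(w_\alpha^2h)-w_\alpha^2\Lambda h=2H(w_\alpha w_{\alpha\alpha}h)+[H,w_\alpha^2]h_\alpha=O(H^{m-1}).$$
Since $M=\mu+\Lambda^{-1}$, the last two displays give
$$M\mathbb P(w_\alpha b)=w_\alpha^2(\mu\Lambda+1)h+O(Y^m)=-\sigma_\ell w_\alpha^2w_{\alpha\alpha}+O(Y^m).$$
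Finally, $Ma_\alpha=\Psi-Sa=\Psi+O(H^m)$ and $M\dot w=O(Y^m)$. Insert these and (19) in the definition of $M\Phi$. ∎

Equation (18) therefore reads $\mathcal L_uw=R(u)$, where
$$\boxed{\ \mathcal L_uf=Mf_{tt}-H(B_1f_t)-\tau_\ell f_{\alpha\alpha}+\sigma_\ell\partial^4f+Qf.\ }$$

## 4. The energy inequality

Let $k=s-1\ge8$. Let $\Pi$ be either $\mathbb P$ or the projection $\Pi_n$ onto the frequencies $1\le|\xi|\le n$. For a function $f(\alpha,t)$, write $|f|_m=|(f,f_t)|_m$.

**Lemma 5.** *For $N\ge N_1$ there are $C_1=C_1(N_1)\ge1$ and $T_1=T_1(N_1,N)>0$, independent of $p$ and $\Pi$, with the following property. Suppose $u=(w,w_t)\in\mathcal B_k(N)$ solves $w_{tt}=\Pi\Phi(u)$ on a subinterval of $[-T_1,T_1]$ containing $0$, and $u(0)\in\mathcal B_k(N_1)$. Let $4\le m\le k$. If $f=\Pi f\in C^1_tH^{m+1}\cap C^2_tH^{m-1}$ is real and $\Pi\mathcal L_uf=\Pi r$, then*
$$|f(t)|_m\le C_1\Big(|f(0)|_m+\Big|\int_0^t\|r\|_{Y^m}\,dt'\Big|\Big).$$

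*Proof.* Constants $C$ may depend on $N_1$ and $N$. By Proposition 4, $\|w_t\|_5+\|w_{tt}\|_4\le C$, so $u$ is Lipschitz in time for $|\cdot|_4$. Section 3 with $m=4$ then shows that $\ell,B_1,B_2,B_3$ are Lipschitz in time in $L^\infty$, with constant $C$. For small $T_1$, their sup norms are consequently bounded in terms of $N_1$ alone.

Put $\phi=\partial^{m-1}f$ and
$$E=(M\phi_t,\phi_t)+\tau_\ell\|\phi_\alpha\|_0^2+\sigma_\ell\|\phi_{\alpha\alpha}\|_0^2+(Q\phi,\phi)+\lambda\|\phi\|_0^2 .$$
The sum of the first three terms is comparable to $|f|_m^2$, and
$$|(Q\phi,\phi)|\le\big(\|B_2\|_{L^\infty}+\|B_3\|_{L^\infty}\big)|f|_m\|\phi\|_0 .$$
We can thus fix $\lambda=\lambda(N_1)$ so that $E$ is comparable to $|f|_m^2$, with constants depending only on $N_1$.

The operator $M$ is symmetric and $H$ is skew-symmetric. Hence, for almost every $t$,
$$E'=2(\mathcal L_u\phi,\phi_t)+\big([H,B_1]\phi_t-(Q-Q^*)\phi+2\lambda\phi,\ \phi_t\big)+e.\tag{20}$$
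Here $e$ collects the terms in which $\partial_t$ falls on $\ell$, $B_2$ or $B_3$, so $|e|\le C|f|_m^2$. We have
$$Q-Q^*=-[H,B_2]\partial+(\partial B_2)H-\sqrt\sigma\big(2(\partial B_3)\partial+(\partial^2B_3)\big).$$
Since $\|\phi_t\|_{-1/2}\le|f|_m$, estimate (5) gives
$$\|[H,B_1]\phi_t\|_{1/2}+\|(Q-Q^*)\phi\|_1\le C|f|_m .$$
The second pairing in (20) is therefore bounded by $C|f|_m^2$.

For the first pairing, use
$$\|[\partial^{m-1},B]\psi\|_{1/2}\le C\|B\|_{m-1/2}\|\psi\|_{m-3/2}.$$
This follows from Leibniz's rule: in each term one factor is in $H^{1/2}$ and the other is in $H^{3/2}$. Apply it with $(B,\psi)$ equal to $(B_1,f_t)$, $(B_2,f_\alpha)$ and $(B_3,\sqrt\sigma f_{\alpha\alpha})$. We get $\|[\partial^{m-1},\mathcal L_u]f\|_{1/2}\le C|f|_m$. Also,
$$|(\partial^{m-1}\mathcal L_uf,\phi_t)|=|(\partial^{m-1}r,\phi_t)|\le\|r\|_{Y^m}|f|_m,$$
because $\Pi\phi_t=\phi_t$. Altogether,
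$$|E'|\le C|f|_m^2+2\|r\|_{Y^m}|f|_m .$$
Apply Gronwall's inequality to $E^{1/2}$, and decrease $T_1$ so that the exponential factor is at most $2$. ∎

## 5. Proof of the theorem

The initial state $u_0=(w_0,\dot w_0)$ does not depend on $p$ and belongs to $H^{k+1}\times H^{k-1}$. Choose $N_1$, in terms of $N_0$, so that $u_0\in\mathcal B_k(N_1/2)$ for all $p$. We apply Lemma 5 three times.

### Existence and uniform bounds

Let $u^n=(w^n,w^n_t)$ solve the finite-dimensional equation
$$w^n_{tt}=\Pi_n\Phi(u^n),\qquad u^n(0)=\Pi_nu_0 .$$
For large $n$ the initial state is in $\mathcal B_k(N_1)$. Since $M$ commutes with $\Pi_n$, we have $\Pi_n\mathcal L_{u^n}w^n=\Pi_nR(u^n)$.

Put $N=2C_1N_1$. As long as $u^n\in\mathcal B_k(N)$ and $|t|\le T_1$, Lemma 5 and (12) give
$$|u^n(t)|_k\le C_1N_1+C|t|,\qquad\|z^n_\alpha(t)-z^n_\alpha(0)\|_{L^\infty}\le C|t|.$$
The second bound controls the change in $\ell$ and in every chord-arc quotient. For small $|t|$, these estimates strictly improve all the inequalities defining $\mathcal B_k(N)$. Hence $u^n$ exists and stays in $\mathcal B_k(N)$ for $|t|\le T$, with $T$ independent of $n$ and $p$.

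Fix $p$. The paths $u^n$ are bounded for $|\cdot|_k$ and uniformly Lipschitz for $|\cdot|_4$. By Arzelà–Ascoli and interpolation, a subsequence converges uniformly for $|\cdot|_{k-1}$. Proposition 4 with $m=k-1$ lets us pass to the limit. We obtain a solution $u(t)\in\mathcal B_k(N)$ of (18), with
$$w\in C^1_tH^5\cap C^2_tH^3.\tag{21}$$
By Section 3, it gives a solution of (1)–(3) with the bounds in (a). Conversely, every solution bounded in $\|\cdot\|_{s,p}$ solves (18) in some $\mathcal B_k(N)$. It satisfies (21) by interpolation and Proposition 4.

### Uniqueness and dependence on the parameters

Let $u,\tilde u$ be solutions with the same data and with parameters $p,\tilde p$, each lying in $\mathcal B_k(N)$ for its own parameter. Put
$$\delta=\Phi_{\tilde p}(\tilde u)-\Phi_p(\tilde u).$$
At the single state $\tilde u$, subtracting the two versions of (15) gives
$$(\mu_p\partial+\mathcal T)(a_{\tilde p}-a_p)=\Psi_{\tilde p}-\Psi_p+(\mu_p-\mu_{\tilde p})\partial a_{\tilde p}.$$
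The function $\Psi$ is affine in $p$, and $\|\tilde w\|_8+\|a_{\tilde p}\|_5\le C$. So the right side has $H^4$ norm at most $C|p-\tilde p|$. The means of $a,b$ do not depend on $p$. Thus (9) and (17) give $\|\delta\|_3\le C|p-\tilde p|$.

Now use the parameter $p$ in all norms and operators. Both states lie in $\mathcal B_4(CN)$, and $\tilde w_{tt}=\Phi_p(\tilde u)+\delta$. Therefore
$$\mathcal L_u(w-\tilde w)=R(u)-R(\tilde u)-(\mathcal L_u-\mathcal L_{\tilde u})\tilde w-M(\tilde u)\delta .$$
By Section 3 with $m=4$, the coefficients of $\mathcal L_u-\mathcal L_{\tilde u}$ have $H^{7/2}$ norm at most $C|u-\tilde u|_4$. They multiply derivatives of $\tilde w$ that are bounded in $H^4$, since $k\ge8$. As $R=O(Y^4)$, we conclude that
$$\|\mathcal L_u(w-\tilde w)\|_{Y^4}\le C\big(|u-\tilde u|_4+|p-\tilde p|\big).$$
By (21), Lemma 5 applies with $m=4$. Together with Gronwall's inequality, it gives
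$$|u(t)-\tilde u(t)|_4\le C|p-\tilde p| .$$

For $p=\tilde p$ this proves uniqueness, first locally in time and then on the whole interval by continuation. In general it proves (b), using (12) and $\langle\theta\rangle_t=\operatorname{Im}\langle\omega\rangle=O(\mathbb R)$. Interpolating (b) with the uniform $H^{s-1}\times H^{s-3/2}$ bound proves (c).

### Continuity in the top norm

Fix $d$ and let $\psi=\Pi_d(w_0+t\dot w_0)$. For $n\ge d$ we have $\|\mathcal L_{u^n}\psi\|_{Y^k}\le C_d$, uniformly in $n$ and $p$. Apply Lemma 5 with $m=k$ to $w^n-\psi$, and let $n\to\infty$. Weak lower semicontinuity gives
$$|u(t)-u_0|_k\le C|u_0-\Pi_du_0|_k+C_d|t| .$$
Choosing first $d$ large and then $t$ small proves continuity at $t=0$. This is uniform in $p$, because $u_0\in H^{k+1}\times H^{k-1}$.

For a fixed $p$, the construction and this argument require only that the initial state lie in some $\mathcal B_k(N)$, and they work in both time directions. Restarting at $u(t_0)$ and using uniqueness proves continuity at every $t_0$. By (12), these conclusions transfer to $(\theta,\gamma)$. This completes (a) and the proof. ∎
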